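\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{{\cal M}}

\begin{document}

\begin{center}
{\large\bf Exact Mass Gaps in Perturbed Massless Flows of Minimal Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
First-order form factor perturbation theory tells whether a perturbation of a massless integrable model opens a gap. It contains an undetermined effective coupling, and it diverges when the massless particles are confined. We compute this coupling exactly for all the flows $\M_p\to\M_{p-1}$, $p\ge4$, perturbed by any of the order fields $\Phi_{j,j}$ with $2\le j\le p-2$. It is fixed by a ratio of two vacuum expectation values of massive theories. For $j=p-2$ this gives the exact amplitude of the gap at weak perturbation. In the flow from the tricritical to the critical Ising model, with coupling $g$, a magnetic field $\lambda$ produces the gap $3.8351\,|\lambda|^{8/15}g^{-1/30}$. A thermal field $\lambda$ produces the gap $|\lambda|/2g$, as follows from supersymmetry.
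\end{abstract}

{\bf Introduction.}
Controzzi and Mussardo \cite{cm} extended the form factor perturbation theory (FFPT) of \cite{dms} to massless integrable models. For a perturbation $\lambda\int d^2x\,\Psi$ their main result is the first-order estimate
\be
\delta m\simeq 2\lambda^{eff}\lim_{\beta\to-\infty}F^{\Psi}_{RL}(i\pi+\beta)\,,
\label{CM}
\ee
where $F_{RL}^\Psi$ is the form factor on one right and one left mover. It indicates which operators generate a mass and which confine the massless particles. It cannot give the size of the gap, for two reasons. The infrared (IR) coupling $\lambda^{eff}$ is an unknown multiple of the ultraviolet (UV) coupling $\lambda$, and for a confining operator the limit is infinite.

To our knowledge the missing amplitude has not been obtained since. The bootstrap gives massless form factors up to a constant \cite{dms2,ff}, which a conservation law fixes for the stress tensor. The sum rule of \cite{dsc} determines the change of a scaling dimension along the flow, but no amplitude. Conformal perturbation theory \cite{Z87,pog} and the domain wall of Gaiotto \cite{gaiotto} give mixing matrices between UV and IR fields, which do not refer to the physical crossover scale. The perturbed tricritical Ising flow has been studied numerically \cite{tcsa}.

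In this letter we determine $\lambda^{eff}$ for the order fields of all the massless flows between unitary minimal models. The main result is Eq.~(\ref{main}). It leads to the gap formula (\ref{gap}), which resums all orders in $\lambda$ and is finite in the confining case. We use a lattice model that first follows the massless flow and becomes massive only at a much larger distance. Its exact one-point functions then measure the amplitude we need. Comparing lattice and continuum expectation values to normalise an operator is an idea of Lukyanov and Zamolodchikov \cite{LZ,luk}, applied to height models in \cite{lash}. The new step is to carry the comparison across a massless flow.

Our derivation is a field-theoretical one. It assumes the usual expansion of local observables in scaling fields, and it uses published exact results, stated below. One of them, Eq.~(\ref{vev}), was obtained from reflection relations and an analyticity assumption. We test the outcome against a calculation that uses neither that formula nor the lattice.

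\medskip
{\bf Massive flows.}
The minimal model $\M_p$, with $c=1-6/p(p+1)$, has primary fields $\Phi_{r,s}$ of weight $(P^2-1)/4p(p+1)$, where $P=(p+1)r-ps$. All primaries have unit two-point function. We write $\Phi_j=\Phi_{j,j}$ and mark the quantities of $\M_{p-1}$ with a prime, so that
\be
2\Delta_j=\frac{j^2-1}{2p(p+1)}\,,\qquad 2\Delta'_j=\frac{j^2-1}{2p(p-1)}\,.
\ee
The action
\be
{\cal A}_g={\cal A}_{\M_p}+g\int d^2x\,\Phi_{1,3}\,,\qquad |g|=\kappa_p\,M^{4/(p+1)}\,,
\label{Ag}
\ee
is integrable. For $g<0$ it has vacua $b=1,\dots,p-1$, joined by kinks of mass $M$. The constant $\kappa_p$ is known \cite{Z95}; we need only $\kappa_4=0.148696$ and $\kappa_p\simeq\sqrt3/\pi p$ at large $p$. The expectation values of the order fields are \cite{LZ,FLZZ}
\be
\langle\Phi_j\rangle_b=\frac{\sin(\pi jb/p)}{\sin(\pi b/p)}\,V_p(j)\,M^{2\Delta_j}\,,
\qquad V_p(j)=\gamma_p^{2\Delta_j}\,e^{I_p(j)}\,,
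\label{vev}
\ee
where $\gamma_p=\sqrt\pi\,\Gamma(\frac{p+3}2)/2\Gamma(\frac p2)$ and, for $j<p$,
\be
I_p(j)=\int_0^\infty\frac{dt}{t}\left[\frac{\cosh2t\,\sinh(j-1)t\,\sinh(j+1)t}{2\cosh t\,\sinh pt\,\sinh(p+1)t}-2\Delta_j\,e^{-4t}\right].
\label{Ip}
\ee

\medskip
{\bf Massless flows and the effective coupling.}
For $g>0$ the theory (\ref{Ag}) flows to $\M_{p-1}$, and $M$ is the crossover scale \cite{Z87,Z91,Z95}. From now on $p\ge4$ and $2\le j\le p-2$.

The topological line $(2,1)$ of $\M_p$ commutes with $\Phi_{1,3}$ and becomes the line $(1,2)$ of $\M_{p-1}$ \cite{gaiotto,lines}. Its eigenvalue on a primary is $2\cos(\pi P/p)$ at both ends. The IR expansion of $\Phi_j$ therefore contains only families with $P'\equiv\pm j$ mod $2p$, and it starts with $P'=j$:
\be
\Phi_j=Z_j\,M^{2\Delta_j-2\Delta'_j}\,\Phi'_j+\mbox{less relevant fields}\,.
\label{Zdef}
\ee
Since $\Phi_j$ is also the lowest UV field with this eigenvalue, it has no mixing ambiguity, and $Z_j$ is a universal number. The correlator $\langle\Phi_j(x)\Phi_j(0)\rangle$ crosses over from $|x|^{-4\Delta_j}$ to $Z_j^2M^{4\Delta_j-4\Delta_j'}|x|^{-4\Delta'_j}$.

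Now break integrability by adding $\lambda\int d^2x\,\Phi_j$ to (\ref{Ag}), and define
\be
\lambda^{eff}=Z_j\,M^{2\Delta_j-2\Delta'_j}\,\lambda\,,\qquad
\mu=|\lambda^{eff}|^{1/y_j}\,,\qquad y_j=2-2\Delta'_j>\tfrac32\,.
\label{leff}
\ee
Let $\mu\ll M$. By (\ref{Zdef}), insertions separated by much more than $1/M$ reproduce, order by order, the perturbation of $\M_{p-1}$ by $\lambda^{eff}\Phi'_j$. A cluster of $k\ge2$ insertions of size $1/M$ generates further couplings, of dimension $y\le2$. Their relative effect at the scale $\mu$ is $(\mu/M)^{ky_j-y}$, and the exponent exceeds one. The omitted terms of (\ref{Zdef}) and the irrelevant couplings of the flow are also suppressed by positive powers of $\mu/M$. Hence, as $\mu/M\to0$, the spectrum at the scale $\mu$ is that of $\M_{p-1}$ perturbed by $\lambda^{eff}\Phi'_j$. It remains to find $Z_j$.

\medskip
{\bf The RSOS model in regimes III and IV.}
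The model of Andrews, Baxter and Forrester \cite{ABF} has heights $a=1,\dots,p$ on the square lattice. We take it isotropic, with unit spacing. Its weights are analytic in a nome $q$, the point $q=0$ is described by $\M_p$, and $g\propto-q$ \cite{huse}. Regime III is $q>0$ and regime IV is $q<0$. Set $\nu=(p+1)/4$.

We first need the mass scales. Pearce and Nienhuis \cite{PN} derived, for the largest transfer matrix eigenvalue on $N$ sites, the equations
\be
\ln Y_k=\ln d_k+\varphi*\ln(1+Y_{k-1})+\varphi*\ln(1+Y_{k+1})\,,\quad k=1,\dots,p-2\,.
\label{TBA}
\ee
Here $Y_0=Y_{p-1}=0$, and $\varphi(x)\to1/(2\pi\cosh x)$ as $q\to0$. For $N\to\infty$ at fixed $N|q|^\nu$, these become the massive ($q>0$) and massless ($q<0$) thermodynamic Bethe ansatz (TBA) equations of (\ref{Ag}). In both cases
\be
M=4|q|^\nu\,.
\label{M}
\ee
In regime IV the sources different from $1$ are
\be
d_1=\left[i\,\frac{\vartheta_1(ix/2,|q|^{2\nu})}{\vartheta_2(ix/2,|q|^{2\nu})}\right]^N,\qquad
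d_{p-2}=\left[\frac{\vartheta_4(ix/2,|q|^{2\nu})}{\vartheta_3(ix/2,|q|^{2\nu})}\right]^N .
\ee
To reach larger distances, keep $N|q|^{2\nu}$ fixed instead, with $N$ even, and put $x=\theta-2\nu\ln|q|$. The product formulas for the theta functions give
\[
d_1\to\exp(-4N|q|^{2\nu}\cosh\theta)\,,\qquad d_{p-2}\simeq\tanh^N(\theta/2)\to0\,.
\]
The last node drops out. The remaining $p-3$ equations are the TBA of the {\em massive} $\Phi_{1,3}$ perturbation of $\M_{p-1}$, with kink mass
\be
m=4|q|^{2\nu}=M^2/4\,.
\label{m}
\ee
The kink masses (\ref{M}) in regime III and (\ref{m}) in regime IV agree with the exact interfacial tensions \cite{OP}. Regime IV thus flows from $\M_p$ to $\M_{p-1}$ at distances $1/M$, and becomes massive at distances $1/m\gg1/M$.

Next we need the height probabilities. Put $p_0=p$ in regime III and $p_0=p-1$ in regime IV. Up to a lattice translation there are $p_0-1$ phases, labelled by $b$. The corner transfer matrix solution \cite{ABF,huse} can be written for both regimes as
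\be
{\rm Prob}_b(a)\propto\vartheta(a)\sum_{k\in\mathbb Z}\left[X^{h_k(a)}-X^{h_k(-a)}\right],
\label{LHP}
\ee
normalised separately over even and odd $a$ for the two sublattices. Here
\[
\vartheta(a)=\sum_{k\ge0}(-1)^kq^{k(k+1)/2}\sin\frac{(2k+1)\pi a}{p+1}\,,\quad
h_k(a)=\frac{[(p+1)(2kp_0+b)-p_0a]^2}{4p_0(p+1)}\,,
\]
and $(p+1)\ln X\,\ln|q|$ equals $8\pi^2$ in regime III and $4\pi^2$ in regime IV.\footnote{In regime IV one passes between the usual low-temperature form and (\ref{LHP}) by the conjugate modulus transformation $\vartheta(a)\propto x^{a^2/(p+1)-a/2}E(x^a,-x^{(p+1)/2})$. Here $x^2=X$ and $E$ is Jacobi's triple product.} Poisson resummation turns (\ref{LHP}) into
\be
{\rm Prob}_b(a)\propto W_b(a)\equiv\vartheta(a)\sum_{n\ge1}|q|^{\rho n^2}\sin\frac{\pi nb}{p_0}\,\sin\frac{\pi na}{p+1}\,,
\label{W}
\ee
with $\rho=1/(8p)$ in regime III and $\rho=1/(4p-4)$ in regime IV.

Consider the observables and sums
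\[
O_l(a)=\frac{\sin(\pi la/(p+1))}{\sin(\pi a/(p+1))}\,,\qquad S_l=\sum_{a=1}^pO_l(a)\,W_b(a)\,,\qquad 1\le l\le p\,.
\]
We have $\sin(lx)\sin((2k+1)x)/\sin x=\sum_{|i|\le k}\sin((l+2i)x)$. The term $(k,n)$ of $W_b$ therefore survives the sum over $a$ only if $n\equiv\pm(l+2i)$ mod $2(p+1)$ for some $|i|\le k$. This forces $n\ge l-2k$. The term carries the power $k(k+1)/2+\rho n^2$ of $|q|$.

For $k=0$ the lowest power is $\rho l^2$, at $n=l$. For $1\le k\le l/2$,
\[
\rho l^2-\rho n^2\le4\rho k(l-k)\le k\,\frac{l-1}{p-1}\le\frac{k(k+1)}2\,,
\]
and the last inequality is strict if $l<p$. For $k>l/2$ we have $\rho l^2<k$. Consequently
\be
S_l=\frac{p+1}2\,|q|^{\rho l^2}\left[\sin\frac{\pi lb}{p_0}+o(1)\right]\quad(l<p)\,,\qquad S_p=O(|q|^{\rho p^2})\,.
\ee

Let $\bar O_j$ be the mean of $O_j$ over two neighbouring sites. Since $(-1)^aO_l=-O_{p+1-l}$, the expectation values of $O_j$ on the two sublattices are $(S_j\mp S_{p+1-j})/(S_1\mp S_p)$. Their mean is
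\be
\langle\bar O_j\rangle_b=\frac{S_jS_1-S_{p+1-j}S_p}{S_1^2-S_p^2}
=|q|^{\rho(j^2-1)}\left[\frac{\sin(\pi jb/p_0)}{\sin(\pi b/p_0)}+o(1)\right].
\label{O}
\ee
By (\ref{M}) and (\ref{m}), the prefactor is
\be
|q|^{\rho(j^2-1)}=
\begin{cases}
(M/4)^{2\Delta_j} & \mbox{in regime III},\\
(M/4)^{2\Delta_j}\,(m/M)^{2\Delta'_j} & \mbox{in regime IV}.
\end{cases}
\label{pref}
\ee

\medskip
{\bf Exact matching amplitude and mass gap.}
In the scaling limit $\bar O_j$ becomes $A_j\Phi_j$ \cite{huse,pasquier}. The constant $A_j$ is a property of the critical lattice model, so it is the same for both signs of $q$. In regime III, comparing (\ref{O}) and (\ref{pref}) with (\ref{vev}) gives
\be
A_j\,V_p(j)=4^{-2\Delta_j}\,.
\label{A}
\ee

In regime IV, expand $\bar O_j$ at distances much larger than $1/M$ in the fields of $\M_{p-1}$. By (\ref{Zdef}), the coefficient of $\Phi'_j$ is $A_jZ_jM^{2\Delta_j-2\Delta'_j}(1+o(1))$. We then take expectation values in the massive theory with kink mass $m$, using (\ref{vev}) with $p-1$ in place of $p$. Fields less relevant than $\Phi'_j$ are suppressed by powers of $m/M$.

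The more relevant fields are the $\Phi'_l$ with $1\le l<j$. They are absent from (\ref{Zdef}), but lattice corrections could generate them, and their expectation values are enhanced. We therefore keep them with unknown coefficients:
\be
\frac{\langle\bar O_j\rangle_b}{(M/4)^{2\Delta_j}(m/M)^{2\Delta'_j}}=\sum_{l\le j}w_l\,[\,U_{bl}+o(1)\,]+o(1)\,,
\label{w}
\ee
where
\[
U_{bl}=\frac{\sin(\pi lb/(p-1))}{\sin(\pi b/(p-1))}\,,\qquad
w_j=4^{2\Delta_j}A_j\,Z_j\,V_{p-1}(j)\,(1+o(1))\,.
\]
By (\ref{O}) and (\ref{pref}), the left side of (\ref{w}) tends to $U_{bj}$ for every $b=1,\dots,p-2$. The matrix $U$ is invertible, being a sine transform with rescaled rows. Hence $w_l\to0$ for $l<j$, and $w_j\to1$.

Eliminating $A_j$ with (\ref{A}), we obtain
\be
\boxed{\;Z_j=\frac{V_p(j)}{V_{p-1}(j)}\;}\qquad p\ge4\,,\quad2\le j\le p-2\,.
\label{main}
\ee
No lattice constant remains. Explicitly,
\begin{align}
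Z_j=\frac{\gamma_p^{2\Delta_j}}{\gamma_{p-1}^{2\Delta'_j}}\,\exp\int_0^\infty\frac{dt}t\bigg[&\frac{(j^2-1)\,e^{-4t}}{p(p^2-1)}\nonumber\\
&-\frac{\cosh2t\,\tanh t}{\tanh pt}\,\frac{\sinh(j-1)t\,\sinh(j+1)t}{\sinh(p-1)t\,\sinh(p+1)t}\bigg].
\label{Zint}
\end{align}

Together with (\ref{leff}), this fixes the scale of the perturbed theory in terms of $g$ and $\lambda$ for every $j$. For $j=p-2$ the UV field is $\Phi_{2,3}$ and the IR field is $\Phi'_{1,2}$. The latter generates a massive integrable theory. Its gap is $C_{p-1}|\lambda^{eff}|^{1/y_{p-2}}$, with a constant $C_{p-1}$ computed by Fateev \cite{fateev}. For every $p\ge4$, the gap of the non-integrable theory at weak perturbation is therefore
\be
m_1\simeq C_{p-1}\left[\frac{V_p(p-2)}{V_{p-1}(p-2)}\,M^{2\Delta_{p-2}-2\Delta'_{p-2}}\,|\lambda|\right]^{1/y_{p-2}}.
\label{gap}
\ee
The power of $\lambda$ is smaller than one, so no finite first-order formula could reproduce it.

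Eq.~(\ref{main}) also applies step by step to a cascade of flows with widely separated scales, such as the roaming trajectories \cite{roam}. The amplitudes then telescope. From $\M_p$ down to $\M_{p'}$, with $j<p'$, their product is $V_p(j)/V_{p'}(j)$.

\medskip
{\bf A check at large $p$.}
Take $j=p-n$, with $n\ge2$ fixed and $p\to\infty$. Then $\Phi_j=\Phi_{n,n+1}$ and $\Phi'_j=\Phi'_{n-1,n}$. The prefactor in (\ref{Zint}) tends to one, and
\be
Z_{p-n}\to\exp\left[-\int_0^\infty\frac{dt}t\,(\sinh2t-\tanh t)\,e^{-2nt}\right]
=\sqrt{\frac{n-1}{n+1}}\;\frac n2\,\frac{\Gamma^2(\frac n2)}{\Gamma^2(\frac{n+1}2)}\,.
\label{limit}
\ee

In this limit the one-loop renormalisation group is exact. Put $y=4/(p+1)$ and $w=(M\ell)^y$, where $\ell$ is the running length. The running coupling is $g_*w/(1+w)$, with $g_*=\sqrt3\,y/4\pi\simeq\kappa_p$. The fields $\Phi_{n,n\pm1}$ mix. Their structure constants with $\Phi_{1,3}$ are $(n\pm2)/(2\sqrt3\,n)$ on the diagonal and $\sqrt{n^2-1}/(\sqrt3\,n)$ off it \cite{Z87}. In terms of Pauli matrices, their matrix of scaling dimensions is
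\[
D=\frac12+y\left[-\frac18-\frac n4\,\sigma_3+\frac w{1+w}\left(\frac14+\frac K2\right)\right],\qquad
K=\frac{\sigma_3+\sqrt{n^2-1}\,\sigma_1}{n}\,.
\]
The two couplings obey $\ell\,dv/d\ell=(2-D)v$. Writing $v=\ell^{3/2}w^{(2n+1)/8}(1+w)^{-3/4}\xi$, we get
\[
w\frac{d\xi}{dw}=\left[\frac n4(\sigma_3-1)+\frac w{1+w}\,\frac{1-K}2\right]\xi\,,\qquad\xi(0)=(1,0)\,.
\]
Let $\xi_+$ be the component of $\xi$ along the unit eigenvector with $K=1$, and let $\delta=w\,d/dw$. Eliminating the other component gives
\[
\left[\delta\left(\delta+\tfrac n2\right)+w\left(\delta-\tfrac12\right)\left(\delta+\tfrac{n-1}2\right)\right]\xi_+=0\,,
\]
so that
\[
\xi_+=\sqrt{\frac{n+1}{2n}}\;{}_2F_1\!\left(-\tfrac12,\tfrac{n-1}2;\tfrac n2+1;-w\right).
\]
At large $w$, $\xi$ tends to $Z\,w^{1/2}$ times the unit eigenvector of $D(\infty)$ belonging to $\Phi'_{n-1,n}$. The component of that eigenvector along $K=1$ is $\sqrt{(n-1)/2n}$. The connection formula for ${}_2F_1$ then yields
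\be
Z=\sqrt{\frac{n+1}{n-1}}\;\frac{\Gamma(\frac n2+1)\,\Gamma(\frac n2)}{\Gamma(\frac{n-1}2)\,\Gamma(\frac{n+3}2)}\,,
\ee
which equals (\ref{limit}) for every $n$.

This check is sensitive to the numerical factor in (\ref{m}), because $2\Delta'_j\to1/2$. It also shows that $Z_j$ differs from the mixing coefficient $\sqrt{n^2-1}/n$ of \cite{Z87,gaiotto}. At $n=2$ the two numbers are $4/(\sqrt3\,\pi)$ and $\sqrt3/2$.

\medskip
{\bf Gaps in the tricritical Ising flow.}
For $p=4$ the massless particles are fermions $\psi,\bar\psi$, with $S_{RL}=(s-iM^2)/(s+iM^2)$ \cite{Z91}. Ref.~\cite{cm} considered two perturbations of this flow. Eq.~(\ref{CM}) diverged for the disorder field, which is dual to the spin $\sigma=\Phi_2$, and it gave a mass of undetermined size for the energy $\varepsilon=\Phi_{1,2}$.

Consider first $\sigma$. With $u=e^{-2t}$, the brackets in $I_4(2)$ and $I_3(2)$ add up to
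\[
\frac{u-u^2+u^3-u^4}{2(1-u^5)}-\frac{u^2}5\,,
\]
which is integrated by Malmst\'en's formula for $\ln\Gamma$. Moreover $\gamma_3=2$ and $\gamma_4=15\pi/16$. The constant $V_3(2)$ is the Ising magnetisation amplitude $\bar s=2^{1/12}e^{-1/8}A^{3/2}=1.357838$, with $A$ Glaisher's constant. Eq.~(\ref{main}) becomes
\be
Z_\sigma=\frac{2^{1/8}}{\bar s^{\,2}}\left(\frac{15\pi}{16}\right)^{3/40}\left(\frac25\right)^{1/5}
\left[\frac{\Gamma(\frac15)\,\Gamma(\frac35)}{\Gamma(\frac25)\,\Gamma(\frac45)}\right]^{1/2}=0.86883\,.
\ee
The confined fermions are replaced by the $E_8$ particles \cite{E8}. With $C_3=4.404909$ \cite{fateev}, the lightest has mass
\be
m_1\simeq C_3\left(Z_\sigma M^{-1/20}|\lambda|\right)^{8/15}=3.8351\,|\lambda|^{8/15}\,g^{-1/30}\,.
\label{E8gap}
\ee

The first correction can be computed too. The phase $-S_{RL}\simeq e^{2is/M^2}$ corresponds to a $T\bar T$ term in the IR action. It shifts zero-momentum levels on a circle of length $R$ by $\delta E=4M^{-2}E\,\partial_RE$ \cite{TT}. Setting $E={\cal E}R+m_a$, we see that every mass is multiplied by $1+4{\cal E}/M^2$. The $E_8$ vacuum energy density is ${\cal E}=-m_1^2/(16\sqrt3\,\sin\frac\pi5\cos\frac\pi{30})$ \cite{fateev}. The next effect comes from a term $\lambda^2\varepsilon$ in the IR action, and the counting below (\ref{leff}) gives its order. So (\ref{E8gap}) is multiplied by
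\be
1-0.24691\,(m_1/M)^2+O\big((m_1/M)^{11/4}\big)\,.
\ee

The energy field has $j=p-1$ and lies outside (\ref{main}). Here we use the spontaneously broken supersymmetry of the flow \cite{kms,Z91}. The argument adapts the identification of the lowest component of the supercurrent multiplet with a Goldstino bilinear, familiar in four dimensions \cite{KS}.

The field $\varepsilon$ is a superprimary of weight $\Delta=1/10$. Put $\bar\chi=\bar G_{-1/2}\varepsilon$, where $G,\bar G$ are the supercurrents. The unit-normalised perturbation is $\Phi_{1,3}=(i/2\Delta)G_{-1/2}\bar\chi$, up to a sign, so
\[
G(z)\,\Phi_{1,3}(0)=\frac{i\bar\chi}{z^2}+\frac{i}{2\Delta}\,\frac{\partial\bar\chi}{z}+\dots
\]
First-order perturbation theory gives $\bar\partial G=\partial H$, with
\be
H=-i\pi g\,\frac{1-2\Delta}{2\Delta}\,\bar\chi=-4\pi i\,g\,\bar Q\varepsilon\,,
\label{H}
\ee
where $\bar Q$ is the second supercharge. No field has the weights needed for a higher order in $g$, so (\ref{H}) is exact.

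At large distances the currents create the Goldstino: $H\to f\bar\psi$, and its parity image $\bar H\to\bar f\psi$, with $|\bar f|=|f|\ne0$. We normalise $\psi(z)\psi(0)\sim1/z$ and write $\varepsilon\to\zeta\,i\psi\bar\psi$. The charge $\bar Q$ is conserved, so its contour can be taken much larger than $1/M$. There it acts as $-\bar f\oint\psi\,dz/2\pi i$, and $\bar Q\varepsilon\to-i\zeta\bar f\bar\psi$. Eq.~(\ref{H}) becomes $f=-4\pi g\zeta\bar f$, that is,
\be
|\zeta|=\frac1{4\pi g}\,.
\ee
A term $(m/2\pi)\int d^2x\,i\psi\bar\psi$ in the action gives the fermion the mass $|m|$. Including the $T\bar T$ factor, now with ${\cal E}\simeq(m_0^2/4\pi)\ln(m_0/M)$, we find
\be
m_1=m_0\left[1+\frac{m_0^2}{\pi M^2}\ln\frac{m_0}M+O\!\left(\frac{m_0^2}{M^2}\right)\right],\qquad m_0=\frac{|\lambda|}{2g}\,.
\ee
The Ising energy field has $|F_{RL}|=\pi\sqrt s$, so $|F^\varepsilon_{RL}|\to\sqrt s/4g$ at threshold. This fixes the normalisation of the form factor left free in \cite{cm,dms2}.

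Both perturbations of this flow considered in \cite{cm} thus have exactly known gap amplitudes. We have not determined the amplitudes of the fields $\Phi_{r+1,r}$, nor that of $\Phi_{1,2}$ for $p>4$. The $O(3)$ sigma model near $\theta=\pi$ also remains open: our method would need a solvable lattice model with the corresponding two-step crossover.

\end{document}
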